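\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\RR{\mathcal R}
\def\es{\emptyset}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\les{\lesssim}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal mixing rates for hitting times in random dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate of mixing needed for the quenched dichotomy between periodic and non-periodic points in the hitting time statistics of random subshifts. We also find the critical exponent for the dichotomy to hold at all points simultaneously. The same method proves a conjecture of Rousseau, Saussol and Varandas.
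\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a shift-invariant probability measure, let $C_n(z)$ be the $n$-cylinder around a point $z$, and write
$$\tau_A(x):=\inf\{k\ge1:\sigma^kx\in A\}.$$
When $\mu$ mixes well, the hitting time statistics (HTS) take the form
$$\lim_{n\to\infty}\mu\left(\tau_{C_n(z)}>\frac t{\mu(C_n(z))}\right)=e^{-\Theta t},$$
where the extremal index $\Theta$ equals $1$ unless $z$ is periodic. For this dichotomy see \cite{Hir,FerPol,FFT}, and for general methods see \cite{HSV,AbaSau}.

In a random system $\mu$ is the average of sample measures $\mu_\omega$, and a \emph{quenched} law is the same statement with $\mu_\omega$ in place of the outer $\mu$. Rousseau, Saussol and Varandas \cite{RSV} obtained such a law for $\mu$-typical $z$. They conjectured that it also holds when $z$ is typical for $\mu_\omega$, so that the target depends on $\omega$. Rousseau and Todd \cite{RT} proved the quenched dichotomy: for each $z$, the expected law holds for almost every $\omega$. They assume that $\mu$ is $\alpha$-mixing and that the sample measures are $\psi$-mixing, both at a rate $g^{-q}$ with
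$$q>2h_0/h_1.$$
Here, up to constants, $n$-cylinders have $\mu$-measure at least $e^{-h_0n}$ and $\mu_\omega$-measure at most $e^{-h_1n}$. In the same setting Haydn and Todd \cite{HT} showed that the number of visits near a periodic point is compound Poisson. Crimmins and Saussol \cite{CS} dispensed with the mixing of $\mu$ at non-periodic points by letting the time scale depend on $\omega$. Quenched laws for random maps of intervals and manifolds can be found in \cite{HRY,AHV,AFGV,Auer}.

Here we determine how much mixing the deterministic time scale requires. We show that the condition of \cite{RT} can be replaced by
$$\sum_g g^{h_0/h_1-2}\alpha(g)<\infty,$$
where $\alpha$ is the mixing rate of $\mu$, and that there is a counterexample whenever this series diverges. So the critical exponent is $h_0/h_1-1$. The sample measures need only be $\phi$-mixing, at a logarithmic rate, and the compound Poisson law holds under the same assumptions.

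We then ask whether one null set of realisations serves for all $z$. It does as soon as $q>\max\{1,h_0/h_1-1\}$, and so in particular under the hypotheses of \cite[Theorem 2.2]{RT}. This exponent is sharp too. A simpler version of the argument proves the conjecture in \cite{RSV}.

The proofs in \cite{RSV,RT} bound the variance of the expected number of visits, applying mixing once for each pair of times. We apply mixing to generating functions of long blocks, and recover high moments from their finite differences.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:clock} reduces them to a law of large numbers, which is proved for one point in Section~\ref{sec:one} and for all points together in Section~\ref{sec:all}. The counterexamples are in Section~\ref{sec:examples}.

\section{Sharp forms of the dichotomy for random subshifts}\label{sec:results}

Let $\theta$ be an invertible ergodic measure preserving map of a probability space $(\Omega,\PP)$. Let $\sigma$ be the shift on $X=\Sigma^{\N_0}$, where $\Sigma$ is finite or countable. We consider a measurable family of probability measures $\mu_\omega$ on $X$ with $\sigma_*\mu_\omega=\mu_{\theta\omega}$ almost surely, and its marginal $\mu=\int\mu_\omega\,d\PP$. This covers the sample measures of the random subshifts of finite type in \cite{RSV,RT}; the transition matrices will play no role. We write $\F_0^n$ for the sigma-algebra generated by the $n$-cylinders.

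Our assumptions involve non-increasing functions $\alpha,\phi:[0,\infty)\to[0,1]$ tending to zero, and constants $c_0,c_1>0$ and $h_0>h_1>0$. They are required for all $n,g\ge1$, all $A\in\F_0^n$, all measurable $B$ and almost every $\omega$:
\begin{itemize}
\item[(I)] $|\mu(A\cap\sigma^{-n-g}B)-\mu(A)\mu(B)|\le\alpha(g)$;
\item[(II)] $\mu(C_n(y))\ge c_0^{-1}e^{-h_0n}$ for all $y\in\supp\mu$;
\item[(III)] $|\mu_\omega(A\cap\sigma^{-n-g}B)-\mu_\omega(A)\mu_{\theta^{n+g}\omega}(B)|\le\phi(g)\mu_\omega(A)$;
\item[(IV)] $\mu_\omega(C_n(y))\le\eps_n:=c_1e^{-h_1n}$ for all $y\in X$.
\end{itemize}
We set
$$\kappa:=h_0/h_1>1.$$
The assumptions of \cite{RT} imply these. There the bound in (III) is the stronger $\psi$-mixing bound $\psi(g)\mu_\omega(A)\mu_{\theta^{n+g}\omega}(B)$, the same $\psi$ is used in (I), and (IV) is \cite[Lemma 2.1]{RT}. If $h_0=h_1$, one may enlarge $h_0$ slightly.

For $z\in\supp\mu$ let $A_n=C_n(z)$, and put
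$$A_n':=\begin{cases}C_n(z)\sm C_{n+p}(z)&\text{if $z$ has least period $p$},\\ C_n(z)&\text{if $z$ is not periodic},\end{cases}\qquad\Theta_n:=\frac{\mu(A_n')}{\mu(A_n)}.$$
We say that \emph{the quenched law holds at $(\omega,z)$} if, for all $t\ge0$,
\begin{equation}\label{eq:law}
\mu_\omega\left(\tau_{C_n(z)}>\frac t{\mu(C_n(z))}\right)-e^{-\Theta_nt}\longrightarrow0.
\end{equation}
Thus the limit law is $e^{-t}$ at non-periodic points, and $e^{-\Theta t}$ at periodic points where $\Theta=\lim\Theta_n$ exists. This limit need not exist \cite{KifRap}. The \emph{annealed law} is \eqref{eq:law} with $\mu$ in place of $\mu_\omega$.

\begin{theorem}\label{thm:one}
Assume {\rm(I)--(IV)} and let $z\in\supp\mu$.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{eq:series}
\sum_{g\ge1}g^{\kappa-2}\alpha(g)<\infty\qquad\text{and}\qquad\sum_{g\ge1}\frac{\phi(g)}g<\infty,
\end{equation}
then the quenched law holds at $(\omega,z)$ for almost every $\omega$. If also $\Theta_n\to\Theta$, then for almost every $\omega$ and all $t\ge0$, the distribution under $\mu_\omega$ of the number of visits to $A_n$ at times $1,\dots,\lfloor t/\mu(A_n)\rfloor$ converges to the compound Poisson law with generating function
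$$u\mapsto\exp\left(-\frac{\Theta t(1-u)}{1-(1-\Theta)u}\right).$$
\item[(b)] If $\alpha(g)=o(g^{1-\kappa})$, then \eqref{eq:law} holds in $\PP$-probability and the annealed law holds.
\end{itemize}
\end{theorem}

In the next theorem the null set does not depend on the point.

\begin{theorem}\label{thm:all}
Assume {\rm(I)--(IV)} with $\alpha(g)+\phi(g)=O(g^{-q})$ for some $q>\max\{1,\kappa-1\}$. Then for almost every $\omega$, the quenched law holds at $(\omega,z)$ for every $z\in\supp\mu$.
\end{theorem}

These conditions on $\alpha$ are sharp for every value of $\kappa$, even when the sample measures mix very fast.

\begin{theorem}\label{thm:sharp}
Let $\kappa>1$ and let $\alpha_0:[0,\infty)\to[0,1]$ be non-increasing. In each case below there is a random full shift on a finite alphabet, over a Bernoulli base, with the stated properties. It has $\supp\mu=X$, satisfies {\rm(II)} and {\rm(IV)} with $h_0/h_1=\kappa$, and its sample measures are $\psi$-mixing with $\psi(g)=O(2^{-g})$.
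\begin{itemize}
\item[(a)] If $\sum g^{\kappa-2}\alpha_0(g)=\infty$, then {\rm(I)} holds with $\alpha(g)=O(\alpha_0(g)+2^{-g})$, and almost surely
$$\liminf_{n\to\infty}\mu_\omega\left(\tau_{C_n(z)}>\frac t{\mu(C_n(z))}\right)=0\quad\text{for all }t>0,$$
both for a fixed point $z$ and for a non-periodic point $z$.
\item[(b)] If $\alpha_0(g)$ is not $o(g^{1-\kappa})$, then {\rm(I)} holds with $\alpha(g)=O(\alpha_0(g)+2^{-g})$, and the annealed law fails at a fixed point and at a non-periodic point.
\item[(c)] If $0<q<1$, then {\rm(I)} holds with $\alpha(g)=O(g^{-q})$, and for almost every $\omega$ the quenched law fails at $(\omega,z)$ for some non-periodic $z$.
\end{itemize}
\end{theorem}

Assumption (II) excludes infinite alphabets, and we give two results without it. The first extends \cite[Theorem 2.5]{RT}, which asks for polynomial $\psi$-mixing of both $\mu$ and $\mu_\omega$.

\begin{theorem}\label{thm:infinite}
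Assume {\rm(III)}, {\rm(IV)} and $\sum\phi(g)/g<\infty$, and assume that {\rm(I)} holds with $\phi(g)\mu(A)$ on the right. Then the conclusions of Theorem~\ref{thm:one} hold.
\end{theorem}

\begin{theorem}\label{thm:typical}
Assume {\rm(I)} and {\rm(IV)}, and assume that {\rm(III)} holds with $C(\omega)\alpha(g)$ on the right, where $C$ is measurable and finite. Suppose that the partition into $1$-cylinders has finite $\mu$-entropy, and let $h$ be the entropy of $(\sigma,\mu)$. If $\alpha(g)=O(g^{-q})$ for some $q>2h/h_1-1$, then there are sets $\Omega_0$ and $X_0$ with $\PP(\Omega_0)=\mu(X_0)=1$ such that
$$\mu_\omega\left(\tau_{C_n(z)}>\frac t{\mu(C_n(z))}\right)\to e^{-t}\quad\text{for all }\omega\in\Omega_0,\ z\in X_0,\ t\ge0.$$
In particular this holds for $\PP$-almost every $\omega$ and $\mu_\omega$-almost every $z$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The last sentence of Theorem~\ref{thm:typical} is \cite[Conjecture 3]{RSV}, with $h$ the entropy of the process of symbols. It is posed there under the stronger assumptions $C\in L^s$ and $q>(1+3/s)h/h_1$, for some $s\in(0,1]$.
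\item If one function $\psi$ is used for both $\alpha$ and $\phi$, as in \cite{RT}, then \eqref{eq:series} reduces to $\sum g^{\kappa-2}\psi(g)<\infty$, and this is the exact condition. The standing assumption in \cite{RT} that $\psi$ is summable is therefore sufficient if and only if $\kappa\le2$.
\item For $\kappa-1<q<1$, the example in Theorem~\ref{thm:sharp}(c) obeys the law almost surely at each given point, although almost every $\omega$ has an exceptional point.
\item We do not claim that the conditions on $\phi$ alone, or the exponent in Theorem~\ref{thm:typical}, are optimal. We also leave open the endpoint $q=1$ of Theorem~\ref{thm:all} when $\kappa<2$.
\end{enumerate}
\end{remark}

\section{Hitting time statistics with a random time scale}\label{sec:clock}

We discard an invariant null set, so that equivariance and the assumptions on $\mu_\omega$ hold for all $\omega$. Integrals against $\mu_\omega$, $\mu$ and $\PP$ are denoted by $E_\omega$, $E_\mu$ and $\EE$. We write $a\les b$ for $a=O(b)$; the constants never depend on $n$ or $\omega$, and $n$ is taken large whenever needed.

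Functions $\xi_1,\dots,\xi_r$ on $X$ are \emph{$g$-separated} if they depend on successive intervals of coordinates, with at least $g$ coordinates between one interval and the next. If $\xi,\xi':X\to[0,1]$ are $g$-separated, then integrating (I) and (III) over level sets gives
$$|\cov_\mu(\xi,\xi')|\le\alpha(g),\qquad|\cov_{\mu_\omega}(\xi,\xi')|\le\phi(g)E_\omega\xi.$$

\begin{lemma}\label{lem:prod}
Let $\xi_1,\dots,\xi_r:X\to[0,1]$ be $g$-separated. Put $p_i=E_\omega\xi_i$ and $S=\sum p_i$. Then
\begin{align}
\Big|E_\mu\prod(1-\xi_i)-\prod(1-E_\mu\xi_i)\Big|&\le r\alpha(g),\label{eq:p1}\\
\Big|E_\omega\prod(1-\xi_i)-\prod(1-p_i)\Big|&\le\phi(g)\min\{1,S\},\label{eq:p2}\\
\Big|\prod(1-p_i)-e^{-S}\Big|&\le(\max_ip_i)\min\{1,S\}.\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
Let $F_i=\prod_{j\ge i}(1-\xi_j)$. Iterating the identity $E_\omega F_i=(1-p_i)E_\omega F_{i+1}-\cov_{\mu_\omega}(\xi_i,F_{i+1})$ gives
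\begin{equation}\label{eq:tele}
E_\omega F_1-\prod_i(1-p_i)=-\sum_i\cov_{\mu_\omega}(\xi_i,F_{i+1})\prod_{j<i}(1-p_j).
\end{equation}
Since $\sum_ip_i\prod_{j<i}(1-p_j)=1-\prod_i(1-p_i)\le\min\{1,S\}$, we obtain \eqref{eq:p2}. The same identity for $\mu$ gives \eqref{eq:p1}. For \eqref{eq:p3}, telescope in the same way using $0\le e^{-p_i}-(1-p_i)\le p_i^2$.
\end{proof}

Fix $z\in\supp\mu$, set $p=0$ if $z$ is not periodic, and define
$$\Lambda_n(\omega,k):=\sum_{i=1}^k\mu_{\theta^i\omega}(A_n'),\qquad M_n(\omega,t):=\Lambda_n\big(\omega,\lfloor t/\mu(A_n)\rfloor\big).$$
The next lemma uses the recursion of \cite{HSV,RSV,RT}. For non-periodic points, compare the law with a random time scale in \cite{CS}.

\begin{lemma}\label{lem:clock}
Under {\rm(III)} and {\rm(IV)} there is a sequence $\zeta_n\to0$, depending on $z$, such that for all $\omega$ and $k$,
\begin{align}
\mu_\omega(A_n'\cap\{\tau_{A_n}\le k\})&\le(\zeta_n+k\eps_n)\mu_\omega(A_n'),\label{eq:short}\\
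\big|\mu_\omega(\tau_{A_n'}>k)-e^{-\Lambda_n(\omega,k)}\big|&\le\zeta_n\min\{1,\Lambda_n(\omega,k)\}.\label{eq:clock}
\end{align}
\end{lemma}

\begin{proof}
Fix $j\ge1$. If $\sigma^jz\ne z$, then $A_n\cap\sigma^{-j}A_n=\es$ for large $n$. If $\sigma^jz=z$, then $A_n\cap\sigma^{-j}A_n=C_{n+j}(z)$ for $n\ge j$, and this set misses $A_n'$. Hence there are integers $s=s_n\to\infty$, $s\le n$, with $A_n'\cap\sigma^{-j}A_n=\es$ for $1\le j<2s$.

A visit to $A_n$ at a time $j\ge2s$ prescribes $\min\{n,j-s\}$ consecutive coordinates of index at least $n+s$. So $A_n'\cap\{\tau_{A_n}\le k\}\subset A_n'\cap B$, where $B$ depends only on such coordinates and, by (IV), $\mu_\omega(B)\le O(e^{-h_1s})+k\eps_n$. Now (III) gives \eqref{eq:short} with $\zeta_n=\phi(s-p)+O(e^{-h_1s})$.

For \eqref{eq:clock}, use \eqref{eq:tele} with $\xi_i=1_{A_n'}\circ\sigma^i$, $1\le i\le k$. By \eqref{eq:short} and (IV), replacing $F_{i+1}$ by $F_{i+2n+1}$ changes the $i$th covariance by at most $(\zeta_n+4n\eps_n)p_i$. The new covariance is at most $\phi(n-p)p_i$ in absolute value. We conclude using \eqref{eq:p3}, after enlarging $\zeta_n$.
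\end{proof}

\begin{corollary}\label{cor:reduce}
Assume {\rm(III)} and {\rm(IV)}. The quenched law holds at $(\omega,z)$ if and only if $M_n(\omega,t)-\Theta_nt\to0$ for a dense set of $t>0$, and then this convergence is locally uniform in $t$. For a given $t$, the following are equivalent: the annealed law holds; \eqref{eq:law} holds in probability; $M_n(\cdot,t)-\Theta_nt\to0$ in probability.
\end{corollary}

\begin{proof}
A visit to $A_n\sm A_n'$ is followed $p$ steps later by a visit to $A_n$. So $\tau_{A_n}\le k<\tau_{A_n'}$ forces a visit to $A_n$ during $(k,k+p]$, which has probability at most $p\eps_n$. By \eqref{eq:clock}, the probability in \eqref{eq:law} is therefore $e^{-M_n}+o(1)$, uniformly in $\omega$. As $M_n$ is monotone in $t$, the first assertion follows.

For the second, it remains to show that the annealed law implies $M_n-\Theta_nt\to0$ in probability. We have $\EE M_n=\Theta_nt+o(1)$. With $D=M_n-\EE M_n$, the annealed law thus says that $\EE(e^{-D}-1+D)\to0$. The integrand is non-negative, and it is bounded away from zero where $|D|$ is.
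\end{proof}

\section{Proof of the quenched law at a given point}\label{sec:one}

\subsection{A law of large numbers}

Fix $z\in\supp\mu$ and write $\mu_n=\mu(A_n)$ and $\eps=\eps_n$. Let $b$ be the largest power of two not exceeding $e^{h_1n/2}$. Then $\delta:=b\eps$ is exponentially small in $n$. We call the time interval $(ib,(i+1)b]$ the $i$th \emph{cell}.

\begin{proposition}\label{prop:lln}
Fix $T>0$. For each $n$, let $r\le T/(b\mu_n)$, and let $\xi$ be a function of the coordinates $1,\dots,b+2n$ with $0\le\xi\le1_{\{\tau_{A_n}\le b\}}$. Put
$$\xi_i=\xi\circ\sigma^{ib},\qquad p_i=E_\omega\xi_i,\qquad S_n=\sum_{0\le i<r}p_i.$$
Then $S_n-\EE S_n\to0$ almost surely under the hypotheses of Theorem~\ref{thm:one}(a), and in probability under those of Theorem~\ref{thm:one}(b).
\end{proposition}

The proof is modelled on moment inequalities for $\alpha$-mixing sequences, for which see \cite{Rio}. These do not apply directly, because nothing is assumed about the mixing of the sequence $(p_i)$ under $\PP$.

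\begin{proof}
Note that $p_i\le\delta$ and $\EE p_i\le b\mu_n$. Let $L$ be the largest power of two with
$$L\le\min\{1/\eps,\ 1/(n^2\mu_n)\}.$$
Since $\mu_n\le\eps$, we have $L\ge1/(2n^2\eps)\ge2b$. Group the cells into \emph{blocks} of length $L$. An incomplete last block contributes at most $n^{-2}$ to $\EE S_n$, so its contribution to $S_n$ tends to zero almost surely.

Split the rest into four sums, according to the parity of the cell and of the block. We treat one of them, and ignore the indices which do not occur in it. It has the form $S=Y_1+\dots+Y_R$, where $Y_j$ is the sum over one block and $R\le T/(L\mu_n)$. The $Y_j$ are all distributed like $Y:=Y_1$. Moreover $Y\le L\eps\le1$ and $\EE S\le T$. Put $e_n=\phi(b/2)+\delta$, and fix $\eta>0$ and an integer $m\ge\kappa+2$.

\emph{Step 1: comparison with independent blocks.} Let $S^*$ be a sum of $R$ independent copies of $Y$. For $s\in[0,1]$, let $\Pi_j$ be the product of $1-s\xi_i$ over block $j$. Integrating \eqref{eq:p2} and \eqref{eq:p3} gives
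$$\Big|\EE e^{-sS}-E_\mu\prod_j\Pi_j\Big|\le e_n,\qquad|E_\mu\Pi_j-\EE e^{-sY}|\le e_n\EE Y.$$
The $\Pi_j$ are $L/2$-separated, so \eqref{eq:p1} yields
\begin{equation}\label{eq:laplace}
|\EE e^{-sS}-\EE e^{-sS^*}|\les e_n+R\alpha(L/2).
\end{equation}
The function $F(x)=(1-e^{-(x-\EE S)/2m})^{2m}$ is a linear combination of the functions $e^{-jx/2m}$, $0\le j\le2m$, with bounded coefficients. For $x\ge0$ we have $0\le F(x)\les(x-\EE S)^{2m}$, and $F(x)$ is bounded away from zero when $|x-\EE S|>\eta$. So by \eqref{eq:laplace},
$$\PP(|S-\EE S|>\eta)\les\EE(S^*-\EE S)^{2m}+e_n+R\alpha(L/2).$$
Rosenthal's inequality \cite{Ros} states that $\EE(\sum Z_j)^{2m}\le C_m\big((\sum\EE Z_j^2)^m+\sum\EE Z_j^{2m}\big)$ for independent centred $Z_j$. By H\"older's inequality $(R\,\EE Y^2)^m\le(R\,\EE Y)^{m-1}R\,\EE Y^{m+1}$, and also $Y^{2m}\le Y^{m+1}$. Therefore
\begin{equation}\label{eq:dev}
\PP(|S-\EE S|>\eta)\les R\,\EE Y^{m+1}+e_n+R\alpha(L/2).
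\end{equation}

\emph{Step 2: the moment of one block.} Singling out the smallest and the largest index in each term of $Y^{m+1}$,
$$Y^{m+1}\le(m+1)^2\sum_{i\le i'}p_ip_{i'}\big((i'-i+1)\delta\big)^{m-1}.$$
The terms with $i=i'$ contribute $O(\delta)$ to $R\,\EE Y^{m+1}$. Every other term has $2\ell\le(i'-i)b<4\ell$ for a power of two $\ell\in[b,L]$.

Given $\ell$, cut the block into intervals of length $\ell$. The cells $i$ and $i'$ lie in intervals $I$ and $I'$ whose positions differ by $2$, $3$ or $4$, and there are at most $3L/\ell$ such pairs. Let $Y_I\le1$ be the sum of the $p_i$ over $I$, and let $W_I=1-\prod_I(1-\xi_i)$. By \eqref{eq:p2} and \eqref{eq:p3},
$$Y_I\ge E_\omega W_I\ge1-e^{-Y_I}-e_nY_I\ge Y_I/2.$$
Since $W_I$ and $W_{I'}$ are $\ell/2$-separated, (III) and then (I) give
$$\tfrac14\EE(Y_IY_{I'})\le E_\mu(W_IW_{I'})+e_n\ell\mu_n\le(\ell\mu_n)^2+\alpha(\ell/2)+e_n\ell\mu_n.$$
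Hence, with $\ell$ running over powers of two,
\begin{equation}\label{eq:moment}
R\,\EE Y^{m+1}\les\delta+\sum_{b\le\ell\le L}(\ell\eps)^{m-1}\left(n^{-2}+e_n+\frac{\alpha(\ell/2)}{\ell\mu_n}\right).
\end{equation}

\emph{Step 3: summation.} Put $a(\ell)=\ell^{\kappa-1}\alpha(\ell/2)$ and
$$\beta_n=\sum_{b\le\ell\le1/\eps_n}\ell\eps_n\,a(\ell),$$
again over powers of two. In case (b), $a(\ell)\to0$ and so $\beta_n\to0$. In case (a), \eqref{eq:series} and monotonicity give $\sum_ja(2^j)<\infty$ and $\sum_ne_n<\infty$. The numbers $\ell\eps_n$ not exceeding $1$ have a sum over $n$ bounded independently of $\ell$, so also $\sum_n\beta_n<\infty$.

By (II), $1/\mu_n\les\eps^{-\kappa}$, so $\alpha(\ell/2)/(\ell\mu_n)\les(\ell\eps)^{-\kappa}a(\ell)$. Thus \eqref{eq:moment} is $O(n^{-2}+e_n+\beta_n)$. If $L>1/(2\eps)$, the same estimate gives $R\alpha(L/2)\les\beta_n$. Otherwise $R\les n^2$, and $R\alpha(L/2)\les n^2L^{1-\kappa}$ is exponentially small. So \eqref{eq:dev} becomes
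$$\PP(|S-\EE S|>\eta)\les n^{-2}+e_n+\beta_n.$$
This settles case (b), and the Borel--Cantelli lemma settles case (a).
\end{proof}

\subsection{Hitting times and numbers of visits}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $t>0$ and let $r=\lfloor t/(b\mu_n)\rfloor$. First take $\xi=1_{\{\tau_{A_n'}\le b\}}$. By \eqref{eq:clock},
$$p_i=(1+O(\zeta_n+\delta))\Lambda_n(\theta^{ib}\omega,b),$$
so $S_n=(1+o(1))M_n(\omega,t)+o(1)$ uniformly in $\omega$. In particular $\EE S_n=\Theta_nt+o(1)$. Proposition~\ref{prop:lln} and Corollary~\ref{cor:reduce} now give all the assertions about hitting times.

Suppose next that \eqref{eq:series} holds and $\Theta_n\to\Theta$. Let $V_d$ count the visits to $A_n$ at times $1,\dots,d$. Fix $u\in(0,1)$ and take $\xi=1-u^{V_{b-2n}}$, so that the $\xi_i$ are $n$-separated. Consider the times up to $t/\mu_n$ which none of the $\xi_i$, $i<r$, counts. The $\mu_\omega$-probability of a visit at one of these times has mean at most $2nt/b+b\mu_n$, so it tends to zero almost surely. Lemma~\ref{lem:prod} and Proposition~\ref{prop:lln} then give, almost surely,
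$$E_\omega u^{V_{\lfloor t/\mu_n\rfloor}}=\exp(-rE_\mu\xi)+o(1).$$
Write $1-u^V=(1-u)\sum_{j<V}u^j$, and assign the term $u^j$ to the visit which is followed by exactly $j$ others. This shows that
$$E_\mu\xi=(1-u)\sum_{0\le d<b-2n}\int_{A_n}u^{V_d}\,d\mu.$$

If $z$ is not periodic, each integral is $(1+o(1))\mu_n$ by \eqref{eq:short}. If $z$ is periodic, fix $j\ge0$. The set $A'_{n+jp}$ has measure $(\Theta(1-\Theta)^j+o(1))\mu_n$, and $\sigma^{jp}$ maps it into $A_n'$. By \eqref{eq:short}, outside a subset of measure $o(\mu_n)$ we have $V_d=j$ on it for all $jp\le d\le b$. Also $u^{V_d}\le u^j$ on $A_{n+jp}$ for $d\ge jp$, which controls the tail in $j$. In both cases
$$rE_\mu\xi\to t(1-u)\sum_{j\ge0}\Theta(1-\Theta)^ju^j=\frac{\Theta t(1-u)}{1-(1-\Theta)u}.$$
We apply this for rational $t$ and $u$, and conclude by monotonicity.
\end{proof}

\subsection{Infinite alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
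Now \eqref{eq:p2} also holds for $\mu$. So $R\alpha(L/2)$ can be replaced by $\phi(L/2)$ in Step 1, and $\alpha(\ell/2)$ by $\phi(\ell/2)\ell\mu_n$ in Step 2. Then \eqref{eq:dev} and \eqref{eq:moment} give $\PP(|S-\EE S|>\eta)\les n^{-2}+e_n$, which is summable. Assumption (II) was used only in Step 3, and the rest of the proof is unchanged.
\end{proof}

\section{Proof of the quenched law at all points}\label{sec:all}

\subsection{A finite difference inequality}

We are going to sum over exponentially many cylinders, and the error in \eqref{eq:p3} is too large for this. The next lemma works with the products themselves.

\begin{lemma}\label{lem:diff}
Given $m\in\N$ and $T,\eta>0$, there are $c,C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, let $\bar p\in[0,\delta]$ with $r\bar p\le T$, and let $p_1,\dots,p_r\in[0,1]$. Put
$$G(s)=\prod_{i=1}^r\frac{1-sp_i}{1-s\bar p},\qquad Q=\sum_{j=0}^{2m}(-1)^j\binom{2m}jG\Big(\frac j{2m}\Big),\qquad D=\sum_ip_i-r\bar p.$$
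Then $Q\ge c\,1_{\{|D|>\eta\}}-C\delta^m-C\,1_{\{\max p_i>\delta\}}$. In particular, if the $p_i$ are random and $\bar p$ is constant, then
\begin{equation}\label{eq:diff}
\PP(|D|>\eta)\les\sup_{0\le s\le1}|\EE G(s)-1|+\delta^m+\PP(\max_ip_i>\delta).
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_0\le1/2$. Then $0\le G\le e^{2T}$ on $[0,1]$, so $Q$ is bounded and we may assume that $\max p_i\le\delta$. Let $U=\log G$ and $w=(\delta(1+|D|))^{1/2}$. On $[0,1]$,
$$U'=-D+O(w^2),\qquad|U^{(j)}|\les\delta^{j-1}(1+|D|)\le w^j\quad(2\le j\le2m).$$
The chain rule and Young's inequality give
$$\frac{G^{(2m)}}G=(U')^{2m}+O\Big(\sum_{j=2}^{2m}|U'|^{2m-j}w^j\Big)\ge\tfrac12(U')^{2m}-O(w^{2m}).$$
For small $\delta_0$ we have $|D|\le2|U'|+O(\delta)$. As $w^{2m}\les\delta^m(1+D^{2m})$, the right-hand side is at least $c'D^{2m}-O(\delta^m)$ for some $c'>0$. Also $G(s)\ge e^{-2s(T+|D|)}$. Therefore
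\begin{align*}
Q&=\int_{[0,1/2m]^{2m}}G^{(2m)}(s_1+\dots+s_{2m})\,ds_1\cdots ds_{2m}\\
&\ge c'\Big(|D|\int_0^{1/2m}e^{-2s(T+|D|)}\,ds\Big)^{2m}-O(\delta^m).
\end{align*}
The bracket is bounded away from zero for $|D|>\eta$. Finally, \eqref{eq:diff} follows by taking expectations, since the coefficients in $Q$ sum to zero.
\end{proof}

\subsection{Repeated cylinders}

In this subsection and the next we assume the hypotheses of Theorem~\ref{thm:all}. To reach the sharp exponent we must apply \eqref{eq:diff} to blocks almost as long as the whole time range. On such blocks (IV) no longer makes the $p_i$ small. Instead we show that a large $p_i$ causes a cylinder to be repeated many times, and that such repetitions are rare under $\mu$.

For a power of two $k$, let $\A=\A_{n,k}$ be the set of $n$-cylinders $A$ with $1/(2k)<\mu(A)\le1/k$. Then $|\A|\le2k$. If $\A\ne\es$, then (II) and (IV) give $k\gtrsim e^{h_1n}$ and $\eps_n\les k^{-1/\kappa}$. All constants below are independent of $k$ and $A$. Fix $\gamma\in(0,1/(2\kappa)]$ so small that
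$$(1+q)(1/\kappa-\gamma)\ge1+4\gamma\qquad\text{and}\qquad q(1-\gamma)\ge1+2\gamma.$$
This is possible because $q>\kappa-1$ and $q>1$. Let $L$, $b$ and $g$ now be the largest powers of two not exceeding $k^{1-\gamma}$, $k^{1/\kappa-\gamma}$ and $k^{\gamma/2}$ respectively. Then
\begin{equation}\label{eq:scales}
\begin{gathered}
b\eps_n\les k^{-\gamma},\qquad(L/b)\,\alpha(b/2)\les k^{-5\gamma},\\
\phi(g/2)\les k^{-\gamma/2},\qquad\alpha(L/2)+\phi(L/2)\les k^{-1-2\gamma}.
\end{gathered}
\end{equation}
Divide the time block $(0,L]$ into cells of length $b$, and the cells into \emph{subcells} of length $g$. Let $\RR_J$ be the set of points whose orbit visits some $A\in\A$ in at least $J$ cells of the same parity in this block.

\begin{lemma}\label{lem:repeat}
There is $J$, depending only on $\gamma$, such that $\mu(\RR_J)\les k^{-4\gamma}$.
\end{lemma}

\begin{proof}
We use a covariance inequality of Dehling and Philipp \cite{DehPhi}. If $U$ and $V$ are $\ell$-separated functions taking finitely many values in a Euclidean space, all of norm at most $\sqrt N$, then
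\begin{equation}\label{eq:groth}
|E_\mu\langle U,V\rangle-\langle E_\mu U,E_\mu V\rangle|\les N\alpha(\ell),
\end{equation}
with an absolute constant. Indeed, by (I) the bilinear form with matrix $\mu(U=u,V=v)-\mu(U=u)\mu(V=v)$ is at most $4\alpha(\ell)$ on vectors of signs, so \eqref{eq:groth} is Grothendieck's inequality.

Consider only the cells of one parity. Let $N_j$ be the number of $A\in\A$ visited in at least $j$ cells, so that $N_j\le L\le k$. Fix $j$ and $N$. For each cell $i$ define two random subsets of $\A$.
\begin{itemize}
\item $U_i$ consists of the cylinders for which $i$ is the $j$th cell with a visit. It is replaced by $\es$ if more than $N$ cylinders are visited in at least $j$ cells up to and including $i$.
\item $V_i$ consists of the cylinders visited in at least $j$ cells after $i$. It is replaced by $\es$ if there are more than $N$ of them.
\end{itemize}
On $\{N_j\le N\}$ we have $N_{2j}=\sum_i|U_i\cap V_i|$. Everywhere we have $\sum_i|U_i|\le N1_{\{N_j>0\}}$. Also $\mu(A\in V_i)\le L/k\le k^{-\gamma}$ for each $A$. Apply \eqref{eq:groth} to the indicator vectors of $U_i$ and $V_i$, which are $b/2$-separated, and sum over $i$. By \eqref{eq:scales},
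$$E_\mu(N_{2j}1_{\{N_j\le N\}})\les N\big(k^{-\gamma}\mu(N_j>0)+k^{-5\gamma}\big).$$
Use Markov's inequality on $\{N/2<N_j\le N\}$ and sum over the powers of two $N\le k$. This gives
$$\mu(N_{2j}\ge k^{-\gamma/2}N_j>0)\les k^{\gamma/2}(\log k)\big(k^{-\gamma}\mu(N_j>0)+k^{-5\gamma}\big).$$

Let $d=\lceil2/\gamma\rceil$. If $N_{2^dj}>0$, then the $d$ ratios $N_{2^{a+1}j}/N_{2^aj}$, $0\le a<d$, have product at least $1/k$. So one of them is at least $k^{-\gamma/2}$. Hence, for large $k$,
$$\mu(N_{2^dj}>0)\le k^{-\gamma/4}\mu(N_j>0)+k^{-4\gamma}.$$
Sixteen iterations prove the lemma with $J=2^{16d}$.
\end{proof}

Fix this $J$, write $\RR=\RR_J$, and put
$$\delta=k^{-\gamma/(10J)},\qquad H(\omega)=\{A\in\A:\mu_\omega(\tau_A\le L)>\delta\}.$$

\begin{lemma}\label{lem:heavy}
For large $n$ and all $\omega$:
\begin{itemize}
\item[(a)] if $H(\omega)\ne\es$, then $\mu_\omega(\RR)\gtrsim k^{-\gamma/10}$;
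\item[(b)] if $|H(\omega)|\ge k^\gamma$, then $\mu_\omega(X\sm\RR)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $A\in H(\omega)$ and a subcell $e$, let $p_e^A$ be the $\mu_\omega$-probability that $A$ is visited during $e$. These weights sum to more than $\delta$. Choose a parity of cells and a parity of subcells which together carry weight at least $\delta/4$, and ignore all other subcells. Each cell carries at most $b\eps_n=o(\delta)$. So we can choose $J$ disjoint groups of cells whose weights $\lambda_1^A,\dots,\lambda_J^A$ lie in $[\delta/(8J),\delta/(4J)]$.

Let $E_a^A$ be the event that $A$ is visited in a retained subcell of group $a$. Then $E^A:=\bigcap_aE_a^A\subset\RR$. Put
$$\pi_A=\prod_a(1-e^{-\lambda_a^A})\gtrsim\delta^J=k^{-\gamma/10}.$$
Let $H'\subset H(\omega)$ contain at least a quarter of its elements, all with the same choice of parities. For distinct $A,B\in H'$, let $w(A,B)$ be the sum, over the subcells $e$ used for $A$, of the probability that both $A$ and $B$ are visited during $e$. At most $g$ cylinders are visited during a subcell, so $\sum_Bw(A,B)\le g$.

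Take any subfamily of the $2J$ events $E^A_a,E^B_a$. Apply \eqref{eq:p2} and \eqref{eq:p3} with one function for each subcell, namely the indicator that a visit relevant to the subfamily occurs there. We find that the probability that no event of the subfamily occurs is
$$\exp\Big(-\sum\lambda\Big)+O\big(k^{-\gamma/2}+w(A,B)\big),$$
where the sum is over the weights of the subfamily. The term $w(A,B)$ is absent when only one cylinder is involved. By inclusion--exclusion,
\begin{align*}
\mu_\omega(E^A)&=\pi_A+O(k^{-\gamma/2}),\\
\mu_\omega(E^A\cap E^B)&=\pi_A\pi_B+O\big(k^{-\gamma/2}+w(A,B)\big).
\end{align*}
The first line gives (a). For (b), Chebyshev's inequality for $\sum_{A\in H'}1_{E^A}$ gives
$$\mu_\omega(X\sm\RR)\les k^{\gamma/5}\big(k^{-\gamma/2}+g/|H'|\big)\les k^{-3\gamma/10},$$
and this is $o(\delta)$.
\end{proof}

\subsection{A single null set}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
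Fix $\eta>0$ and a dyadic rational $t>0$. For large $n$, the number $r=tk/L\les k^\gamma$ is an integer. For $A\in\A$ and $0\le i<r$ put
$$p_i^A=\mu_{\theta^{iL}\omega}(\tau_A\le L),\qquad\tilde p_i^A=\mu_{\theta^{iL}\omega}(\{\tau_A\le L\}\sm\RR),$$
and let $\bar p^A=\EE\tilde p_i^A\le L/k$. Lemmas~\ref{lem:repeat} and~\ref{lem:heavy}(a) give $\PP(H\ne\es)\les k^{-3\gamma}$. Hence
\begin{equation}\label{eq:u1}
\PP\Big(\max_{A,i}p_i^A>\delta\Big)\les k^{-2\gamma}.
\end{equation}
By Lemma~\ref{lem:heavy}(b), at most $k^\gamma$ cylinders have $\tilde p_0^A>\delta$, whatever $\omega$ is. There are none if $H(\omega)=\es$. So
$$\sum_{A\in\A}\PP\Big(\max_i\tilde p_i^A>\delta\Big)\le rk^\gamma\,\PP(H\ne\es)\les k^{-\gamma}.$$

Now apply \eqref{eq:diff} to the $\tilde p_i^A$ with $i$ of one parity, choosing $m$ so that $\delta^m\le k^{-2}$. The underlying functions on $X$ are $L/2$-separated, so \eqref{eq:p1}, \eqref{eq:p2} and \eqref{eq:scales} give
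$$|\EE G(s)-1|\les r\alpha(L/2)+\phi(L/2)\les k^{-1-\gamma}.$$
Summing over $A\in\A$ and both parities,
$$\PP\Big(\max_A\Big|\sum_i\tilde p_i^A-r\bar p^A\Big|>2\eta\Big)\les k^{-\gamma}.$$
Moreover $0\le\sum_i(p_i^A-\tilde p_i^A)\le\sum_i\mu_{\theta^{iL}\omega}(\RR)$. The last sum does not depend on $A$ and has mean $O(k^{-3\gamma})$. Thus
\begin{equation}\label{eq:u2}
\PP\Big(\max_A\Big|\sum_ip_i^A-r\bar p^A\Big|>3\eta\Big)\les k^{-\gamma}.
\end{equation}
The bounds \eqref{eq:u1} and \eqref{eq:u2} are summable over $n$ and the powers of two $k\gtrsim e^{h_1n}$. So there is a set $\Omega_0$ of full measure on which, for every dyadic $t$,
$$\max_ip_i^A\to0\quad\text{and}\quad\sum_ip_i^A-r\bar p^A\to0$$
as $n\to\infty$, uniformly over all $n$-cylinders $A$ of positive measure.

Let $z\in\supp\mu$ be non-periodic, and define $k_n$ by $A_n\in\A_{n,k_n}$. Let $\omega\in\Omega_0$. Since $\max_ip_i^{A_n}\to0$, \eqref{eq:clock} shows that $p_i^{A_n}=(1+o(1))\Lambda_n(\theta^{iL}\omega,L)$ uniformly in $i$. Therefore
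$$\Lambda_n(\omega,tk_n)=r\bar p^{A_n}+o(1)\quad\text{for every }\omega\in\Omega_0.$$
By Theorem~\ref{thm:one}(a), the quenched law at $z$ holds for at least one element of $\Omega_0$. Applying Corollary~\ref{cor:reduce} to that element shows that $r\bar p^{A_n}=tk_n\mu(A_n)+o(1)$. So for every $\omega\in\Omega_0$ we have $\Lambda_n(\omega,\lfloor tk_n\rfloor)-tk_n\mu(A_n)\to0$, first for dyadic $t$, and then locally uniformly in $t$ by monotonicity. Since $1/2<k_n\mu(A_n)\le1$, this gives $M_n(\omega,t)\to t$, and the quenched law holds at $(\omega,z)$.

There are only countably many periodic points, so Theorem~\ref{thm:one}(a) covers them all at the cost of one more null set.
\end{proof}

\subsection{Typical points}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Applying the mixing assumption at $\theta^{-j}\omega$ to $\sigma^{-j}A$ shows that $C(\omega)$ may be replaced by $\inf_{j\ge0}C(\theta^{-j}\omega)$. By ergodicity this is almost surely constant. (A similar observation is made in \cite[Section 3]{Auer}.) So \eqref{eq:p2} holds with $O(r\alpha(g))$ on the right.

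Fix a rational $t>0$ and a small $\gamma>0$. Put $b=b_n=\lfloor e^{(h_1-\gamma)n}\rfloor$, $g=\lfloor e^{(h_1-2\gamma)n}\rfloor$ and $\delta=b\eps_n\les e^{-\gamma n}$. Let $\A_n$ be the set of $n$-cylinders with $\mu(A)\ge e^{-(h+\gamma)n}$. For $A\in\A_n$ let $r=\lfloor t/(b\mu(A))\rfloor$, and let $\xi$ be the indicator of a visit to $A$ during $I$, where $I$ is either $(0,b-g]$ or $(b-g,b]$.

The functions $\xi\circ\sigma^{ib}$, $0\le i<r$, are $g/2$-separated, and their integrals $p_i$ against $\mu_\omega$ are at most $\delta$. By \eqref{eq:diff},
$$\sum_{A\in\A_n}\PP\Big(\Big|\sum_ip_i-rE_\mu\xi\Big|>\eta\Big)\les e^{(h+\gamma)n}\big(e^{(h-h_1+2\gamma)n}g^{-q}+\delta^m\big).$$
Since $qh_1>2h-h_1$, this is summable in $n$ for small $\gamma$ and large $m$. For the second choice of $I$ we have $rE_\mu\xi\le tg/b\to0$, so visits at those times are negligible. Visits during $(rb,t/\mu(A)]$ have probability at most $\delta$. Using \eqref{eq:p2} and \eqref{eq:p3} for the first choice of $I$, we obtain a set $\Omega_0$ of full measure on which
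$$\mu_\omega\big(\tau_A>t/\mu(A)\big)=\exp\big(-r\mu(\tau_A\le b-g)\big)+o(1)$$
for every rational $t$, uniformly in $A\in\A_n$.

By (I), $\mu$ is ergodic, so the Shannon--McMillan--Breiman theorem gives $C_n(z)\in\A_n$ eventually for $\mu$-almost every $z$. Decomposing according to the last visit,
$$(b-g)\mu(A\cap\{\tau_A>b\})\le\mu(\tau_A\le b-g)\le(b-g)\mu(A).$$
It remains to show that $\mu(\tau_{C_n(z)}>b_n\mid C_n(z))\to1$ for $\mu$-almost every $z$, and here we argue as in \cite{RSV}. The Ornstein--Weiss theorem \cite{OW} states that $\frac1n\log\tau_{C_n(x)}(x)\to h$ almost everywhere, and $h\ge h_1$ by (IV). So the sets
$$D_j=\{x:\tau_{C_n(x)}(x)>b_n\text{ for all }n\ge j\}$$
cover almost all of $X$. By martingale convergence, $\mu(D_j\mid C_n(z))\to1$ for almost every $z\in D_j$. This gives a set $X_0$ which does not depend on $\omega$. Monotonicity extends the limit to all $t$.
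\end{proof}

\section{Examples at the critical rates}\label{sec:examples}

We now prove Theorem~\ref{thm:sharp}.

\subsection{Failure at a given point}

In this example, which gives parts (a) and (b), rare stretches of the environment favour runs of zeros up to a prescribed length.

Replacing $\alpha_0(g)$ by $\min\{\alpha_0(g),g^{1-\kappa}\}$ preserves the hypothesis of (b) and, by Cauchy condensation, that of (a). So we assume that $\alpha_0(g)\le g^{1-\kappa}$. Choose an integer $N\ge4$ such that $\lambda:=1/N$ and $\rho:=N^{-\kappa}$ satisfy $4\rho\le\lambda$. For $m\ge1$ put
$$\pi_m=\alpha_0(2N^m)-\alpha_0(2N^{m+1}),\qquad u_m=N^{-m}\pi_m,\qquad a_m=\rho^{-m}u_m\le1.$$
Then $\alpha_0(2N^m)=\sum_{j\ge m}a_jN^{-(\kappa-1)j}$. It follows that $\sum a_m=\infty$ in case (a), and $\limsup a_m>0$ in case (b).

\emph{The base.} Let $\omega=(\omega(i,m))_{i\in\Z,m\ge1}$ consist of independent $\{0,1\}$-valued variables with $\PP(\omega(i,m)=1)=u_m$, and let $\theta$ shift the index $i$. If $\omega(i,m)=1$, we call $(i-N^m,i]$ a \emph{stretch of level $m$}. Let $\ell_i$ be the largest level of a stretch containing $i$, or $0$ if there is none. It is almost surely finite, because $\sum\pi_m<\infty$. The probability that no stretch ends at a given site is $v=\prod(1-u_m)\ge1/2$. Put $\rho'=\rho/v\le\lambda/2$.

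\emph{The sample measures.} The alphabet is $\{0,1,\dots,N\}$. For $r\ge0$ set
$$P_i(r)=\begin{cases}\rho'&\text{if }\ell_i=0,\\ \lambda&\text{if }r<\ell_i,\\0&\text{if }1\le\ell_i\le r.\end{cases}$$
Take independent variables $U_i$ uniform on $[0,1]$ and $V_i$ uniform on $\{1,\dots,N\}$, for $i\in\Z$. Let $r_i$ be the number of consecutive zeros immediately before site $i$. Put $x_i=0$ if $U_i<P_i(r_i)$, and $x_i=V_i$ otherwise. At a \emph{reset}, meaning a site with $U_i\ge\lambda$, we have $x_i=V_i$ whatever the past. So these rules determine $x$ almost surely. Let $\mu_\omega$ be the law of $(x_i)_{i\ge0}$.

Given the past, each symbol has probability at most $\lambda$, so (IV) holds with $h_1=\log N$. Each non-zero symbol has probability at least $\lambda/2\ge\rho'$. With probability $\prod_m(1-u_m)^{N^m+n-1}\gtrsim v^n$ no stretch meets $[0,n)$, and then every $n$-cylinder has $\mu_\omega$-measure at least $(\rho')^n$. So every $n$-cylinder has $\mu$-measure $\gtrsim\rho^n$, and (II) holds with $h_0=\kappa\log N$.

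\begin{lemma}
The sample measures are $\psi$-mixing with $\psi(g)=4\lambda^g$, and {\rm(I)} holds with $\alpha(g)\les\alpha_0(g)+2^{-g}$.
\end{lemma}

\begin{proof}
Fix $\omega$ and a cylinder $B$. Let $f(r)$ be the probability of $\sigma^{-n-g}B$ given $r_{n+g}=r$. It depends on $r$ only through the initial zeros of $B$ and its first non-zero symbol. As $P_i$ is non-increasing and $1/2\le1-P_i\le1$, we have $f(r)\le2f(0)$. Since $r_{n+g}=0$ with probability at least $1/2$, it follows that $f\le4\mu_{\theta^{n+g}\omega}(B)$.

If there is a reset in $[n,n+g)$, then $r_{n+g}$ is determined by the $U_i$ in that interval. So conditioning on $A\in\F_0^n$ changes the law of $r_{n+g}$ by at most $\lambda^g$ in total variation. This proves $\psi$-mixing for cylinders $B$, and hence for all $B$.

For (I), let $e=n+\lceil g/2\rceil$. Delete all stretches meeting $(-\infty,n)$, and restart the construction at $e$ with $r_e=0$. The new sequence is independent of $(x_i)_{i<n}$. It agrees with $x$ from $n+g$ onwards, unless a stretch contains both $n-1$ and $e$, or there is no reset in $[e,n+g)$. These events have total probability at most
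$$\sum_{m:\,N^m>g/2}\pi_m+\lambda^{\lfloor g/2\rfloor}\le\alpha_0(g)+2^{1-g},$$
and (I) follows.
\end{proof}

\begin{lemma}\label{lem:zeros}
We have $\mu([0^n])\les\rho^n$.
\end{lemma}

\begin{proof}
Suppose that $\mu_\omega([0^n])>0$, and let $m=\max_{0\le i<n}\ell_i$. On $[0^n]$ we have $r_i\ge i$, so for $0\le i<n$ either $\ell_i=0$ or $\ell_i>i$. Thus $\ell_i=0$ for $m\le i<n$.

The environments with $m=0$ contribute at most $(v\rho')^n=\rho^n$. If $1\le m<n$, then a stretch of level $m$ ends in $[0,m)$ and no stretch ends in $[m,n)$. This has probability at most $mu_mv^{n-m}$, and then $\mu_\omega([0^n])\le\lambda^m(\rho')^{n-m}$. The contribution is at most $m\lambda^m\rho^n$, and $\sum m\lambda^m<\infty$. Finally, the environments with $m\ge n$ contribute at most $\lambda^n\sum_{m\ge n}u_m(N^m+n)\les\rho^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a) and (b)]
Let $z$ be $000\ldots$ or $1000\ldots$. Fix $t>0$ and $j\ge2$, and for large $m$ put $n=m-j$. By Lemma~\ref{lem:zeros} there is $c=c(t,j)>0$ with $t/\mu(C_n(z))\ge c\rho^{-m}$. Let $\Omega_m$ be the event that a stretch of level $m$ lies in $[1,c\rho^{-m}]$. These events are independent. Since $N^m=o(\rho^{-m})$ and $a_m\le1$, we have $\PP(\Omega_m)\ge c'a_m$ for large $m$, with $c'=c'(t,j)>0$.

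Let $\omega\in\Omega_m$, and cut the stretch into $\lfloor N^{j-1}/2\rfloor$ pieces of length $2N^{n+1}$, ignoring any remainder. Let $W$ count the occurrences of the word $10^n$ which start in the first half of a given piece. Given the past, each such occurrence has probability between $\lambda^{n+1}/2$ and $\lambda^{n+1}$, and two occurrences cannot overlap. So, conditionally on the symbols before the piece, $W$ has mean at least $1/2$ and second moment at most $2$. Thus $W>0$ with conditional probability at least $1/8$. An occurrence of $10^n$ gives a visit to $C_n(z)$, so
$$\mu_\omega\left(\tau_{C_n(z)}>\frac t{\mu(C_n(z))}\right)\le(7/8)^{\lfloor N^{j-1}/2\rfloor}\qquad\text{on }\Omega_m.$$

In case (a), infinitely many $\Omega_m$ occur almost surely. As $j$ is arbitrary, the lower limit is zero for all rational $t>0$, and hence for all $t>0$. In case (b), choose $j$ so that the bound is below $e^{-t}/2$. Since $\limsup\PP(\Omega_m)>0$ and $\Theta_n\le1$, the convergence \eqref{eq:law} fails in probability. By Corollary~\ref{cor:reduce}, the annealed law fails.
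\end{proof}

\subsection{Failure at a point depending on the environment}

For part (c), the environment suppresses a randomly chosen word of each length for a long time. Fix $0<q<1$, and choose $N\ge8$ with
$$(2N)^q<N\qquad\text{and}\qquad4N\le(N-1)^\kappa.$$

\emph{The base.} Each site of $\Z$ is a \emph{separator} with probability $1/2$, independently. An \emph{$m$-slot} is a maximal run of non-separators of length $m\ge1$. Write $M=N^m$. Each $m$-slot is independently \emph{fresh} with probability $4/M$. A fresh $m$-slot receives an independent uniform \emph{label} $w\in\{1,\dots,N\}^m$. Any other $m$-slot inherits the label of the previous $m$-slot. All these choices can be read from independent identically distributed variables attached to the sites, so the base is Bernoulli.

\emph{The sample measures.} A symbol records whether its site is a separator, together with a letter in $\{1,\dots,N\}$. Given $\omega$, the separators and slots are filled with letters independently of one another. A separator receives a uniform letter. An $m$-slot with label $w$ is filled according to the law $\nu_w$ which gives mass $(2N)^{-m}$ to $w$ and equal masses to the other $M-1$ words.

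Any $j\ge1$ prescribed letters in a slot have probability between $(2N)^{-j}$ and $(N-1)^{-j}$. So (IV) holds with $h_1=\log(N-1)$. Every $n$-cylinder has $\mu$-measure at least $(4N)^{-n}$, so (II) holds with $h_0=\kappa h_1$.

If at least $g\ge1$ letters of the slot are left free, then the probability of the prescribed ones lies between $N^{-j}(1-N^{-g})$ and $N^{-j}(1+2N^{-g})$. At most one slot meets both sides of a gap, so the sample measures are $\psi$-mixing with $\psi(g)=O(N^{-g})$.

\begin{lemma}
Assumption {\rm(I)} holds with $\alpha(g)\les g^{-q}$.
\end{lemma}

\begin{proof}
We start with a variance bound. Let $f(w)=\int F\,d\nu_w^{\otimes K}$ with $0\le F\le1$, and let $w$ be uniform. We claim that
\begin{equation}\label{eq:label}
\var f\le M^{-1}e^{K/(M-1)}.
\end{equation}
Let $d_w$ be the density of $\nu_w^{\otimes K}$ with respect to the uniform probability, and take inner products for that probability. Then $\|d_w\|_2^2\le(M/(M-1))^K\le e^{K/(M-1)}$. Also $\langle d_w,d_{w'}\rangle$ has the same non-negative value for all $w\ne w'$. The deviations $c_w$ of $f(w)$ from its mean sum to zero, so
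$$\sum_wc_w^2=\Big\langle F,\sum_wc_wd_w\Big\rangle\le\Big\|\sum_wc_wd_w\Big\|_2\le\Big(e^{K/(M-1)}\sum_wc_w^2\Big)^{1/2}.$$
This proves \eqref{eq:label}.

Let $A\in\F_0^n$ and $B'=\sigma^{-n-g}B$, where we may assume that $B$ depends on finitely many coordinates. Let $\G$ be the sigma-algebra recording which sites are separators and which slots are fresh. Outside an event of probability $O(2^{-g/2})$, each half of the gap $[n,n+g)$ contains a separator. The conditional probabilities of $A$ and $B'$ given $\G$ are then determined by the data on their own sides of the midpoint. So their covariance is $O(2^{-g/2})$.

It remains to bound the mean of $|\cov(1_A,1_{B'}\mid\G)|$ on the event that the gap contains a separator. Given $\G$, the two sides are then independent apart from the labels which they share. They share at most one label of each length $m$, and none if the gap contains a fresh $m$-slot. Let $K_m$ and $K_m'$ be the numbers of slots carrying this label which meet the coordinates of $A$ and of $B'$ respectively.

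By the Efron--Stein inequality, the variance of a function of independent labels is at most the sum of its mean variances in each label separately. With \eqref{eq:label} and the Cauchy--Schwarz inequality, this gives
$$|\cov(1_A,1_{B'}\mid\G)|\le\sum_{m\text{ shared}}M^{-1}\big(e^{K_m/(M-1)}+e^{K_m'/(M-1)}\big).$$
Given the separators, $K_m$ and $K_m'$ are bounded by geometric variables of parameter $4/M$, which are independent of the freshness of the slots inside the gap. As $1/(M-1)\le2/M$, the corresponding exponential moments are bounded.

A given interval of length $m+2$ consists of a fresh $m$-slot and its two separators with probability $(2N)^{-m}$. So the gap contains no fresh $m$-slot with probability at most
$$\big(1-(2N)^{-m}\big)^{\lfloor g/(m+2)\rfloor}\les\big((m+2)(2N)^m/g\big)^q.$$
Since $\sum_mN^{-m}(m+2)^q(2N)^{qm}<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
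Fix a word $u$ which begins and ends with a separator. For $m>|u|$ and $w\in\{1,\dots,N\}^m$, let $u_w$ consist of $u$, then an $m$-slot filled with $w$, then a separator with letter $1$. No other slot of $u_w$ has length $m$, so by symmetry
$$1/\mu([u_w])=T_m:=(2N)^{m+1}/\mu([u]).$$
Let $Z_m$ be the number of $m$-slots which start in $[1,T_m+|u|]$. Then $\EE Z_m=O(N^m)$, with a constant depending on $u$. By Fatou's lemma, almost surely there is $K<\infty$ such that $Z_m\le KN^m$ for infinitely many $m$.

Condition on the separators. For these $m$, the events that none of the $Z_m$ slots is fresh are independent, and each has probability at least $e^{-8K}$. So infinitely many of them occur. When one does, all $Z_m$ slots carry the same label $w$, and
$$\mu_\omega\big(\tau_{[u_w]}\le1/\mu([u_w])\big)\le Z_m(2N)^{-m}\le K2^{-m}.$$

Almost surely this applies to each of the countably many words $u$. We can therefore extend words inductively, making the last probability at most $1/j$ at the $j$th step. The limit point $z$ contains finite slots of unbounded length, so it is not periodic. It satisfies
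$$\limsup_{n\to\infty}\mu_\omega\big(\tau_{C_n(z)}>1/\mu(C_n(z))\big)=1,$$
and so the quenched law fails at $(\omega,z)$.
\end{proof}

\end{document}
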